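\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\newcommand{\Or}{\mathcal O}
\newcommand{\Op}{\mathrm{Op}}

\title{Perturbation theory and Wheeler DeWitt\\ after the end of inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Piazza and Vareilles have proposed a relation, in mini-superspace, between the Wheeler DeWitt (WdW) wavefunction and the wavefunction $\psi_P$ of cosmological perturbation theory. Their relation is local in field space and needs a monotonic clock, so in unitary gauge it ceases to apply when the inflaton starts to oscillate. We prove it, with an error bound, for a general single-well potential with a massive minimum. We then continue it past the turning points of the inflaton and extend it to infinite time. At late times the WdW state is described by a sequence of conserved amplitudes $a_n$, and the curvature perturbation takes discrete values $\zeta_n$. Our main result is that the $a_n$ are the values of $\psi_P$ at the points $\zeta_n$, up to an explicit measure factor and a phase linear in $n$. For a packet of width $\sigma$, with $\sqrt\alpha\le\sigma\le1$ and $\alpha$ the gravitational coupling, the error in norm is $\Or(\alpha/\sigma)$ after infinitely many oscillations. Averages of bounded Lipschitz functions of $\zeta$ differ from their perturbative values by $\Or(\alpha)$. No slow-roll approximation is used.
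\end{abstract}

\tableofcontents

\section{Introduction}

The predictions of inflation are usually stated in terms of the curvature perturbation $\zeta$. Its quantum state is computed around a classical background and then handed over to the later universe. The same system can be described, with no background at all, by a solution $\Psi$ of the Wheeler DeWitt (WdW) equation~\cite{DeWitt}. Piazza and Vareilles~\cite{PV} have compared the two descriptions in mini-superspace. They write $\Psi=e^{iS/\alpha}\psi$, where $\alpha$ is the gravitational coupling and $S$ solves the Hamilton Jacobi (HJ) equation, and propose that the perturbative wavefunction is
\begin{equation}\label{PV}
\psi_P=e^{if/\alpha}\left(\sqrt{-g}\,\partial^0S\right)^{1/2}\psi+\Or(\alpha)\,.
\end{equation}
Here $g$ is the field-space metric, the index $0$ labels the field used as a clock, and $f$ is a phase. They check~\eqref{PV} by comparing the two wave equations for an exponential potential, and for a slow-roll potential near a given field value.

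One would like to use such a relation after inflation, which is when $\zeta$ is needed. There are three obstacles.

First, the inflaton oscillates. In unitary gauge $\partial^0S$ changes sign twice per period, which in~\cite{PV} marks the end of the semiclassical approximation. The Schr\"odinger equation for $\psi_P$ is singular at the same instants.

Secondly, neighboring classical solutions drift out of phase. The function $S$ becomes multivalued, and its number of branches on a slice of given volume grows without bound.

Finally, the oscillations last forever. Terms that are small in the equation could add up to a large effect on its solutions.

We show that the two descriptions agree nevertheless. For a general single-well potential we prove~\eqref{PV} as an estimate on solutions, before and after turning points (eq.~\eqref{finite}). We then obtain its counterpart at infinite time, with an error of the same order (eq.~\eqref{main}). Both results hold for the wide packets implicit in~\eqref{PV}. They also hold down to widths of order $\sqrt\alpha$, where quantum spreading is an effect of order one.

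Sec.~\ref{prelim} describes the model and continues perturbation theory through the turning points. The results are stated in Sec.~\ref{view}. Sec.~\ref{exact} contains the part of the proof that is valid at any $\alpha$, and Sec.~\ref{semi} the semiclassical part. Two examples follow in Sec.~\ref{models}, and we conclude in Sec.~\ref{disc}. The appendix shows that the late-time modes are complete.

\subsubsection*{Note on Bibliography}

The measure factor in~\eqref{PV} has antecedents in~\cite{Vilenkin,Barvinsky}, and higher orders in the coupling are studied in~\cite{KW,Chataignier}. These are formal expansions inside a WKB region. Local criteria for such a region were recently given in~\cite{RC}, and wave packets in models with a de Sitter attractor were constructed in~\cite{STV}. Prescriptions for evolving through the turning points of a clock are discussed in~\cite{AB}. We do not need one, because we solve the WdW equation itself. The expansion of $\Psi$ in the oscillator states of a massive field is old~\cite{Kiefer,Kim}, and so is the idea of defining positive frequencies in an asymptotic region of superspace~\cite{Wald}. For linear perturbations of an oscillating inflaton see~\cite{KH,AKK}. We are not aware of an earlier relation between the late-time WdW amplitudes and $\psi_P$, or of an error bound for this comparison that survives at infinite time. The mathematical tools are borrowed: double operator integrals~\cite{BS}, Cook's method and propagation estimates~\cite{DG}, and the quantum Birkhoff normal form~\cite{Sj}.

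\section{Preliminary considerations}\label{prelim}

\subsection{A patch that outlives inflation}

We use the spatially flat model of~\cite{PV}, with scale factor $e^\rho$,
\begin{equation}
I=\frac1\alpha\int dt\,e^{3\rho}\left(-\frac{3\dot\rho^2}{N}+\frac{\dot\phi^2}{2N}-NV(\phi)\right).
\end{equation}
We take the inflaton mass as the reference scale $H_\star$ and set it to one. The potential is smooth and satisfies
\begin{equation}\label{V}
V(0)=0,\qquad V''(0)=1,\qquad \phi V'\ge c\,\phi^2,\qquad \sup|V^{(j)}|<\infty\quad(j\ge2)\,.
\end{equation}
Throughout, $c$ and $C$ are positive constants that may change from line to line. On a bounded field range, \eqref{V} only asks for a non-degenerate minimum at zero energy and no other critical point. Any such potential, a plateau for instance, can be continued outside that range so as to obey~\eqref{V}.

For $N=1$ the classical equations are
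\begin{equation}
3H^2=E\equiv\tfrac12\dot\phi^2+V,\qquad \ddot\phi+3H\dot\phi+V'=0,\qquad H\equiv\dot\rho>0\,.
\end{equation}
The energy density obeys $dE/d\rho=-3\dot\phi^2\ge-6E$. It tends to zero by LaSalle's invariance principle, since $V$ has only one critical point, and therefore $\rho\to\infty$. For small $E$ the equations of motion give
\begin{equation}
\frac{d}{d\rho}\left(E+\tfrac32H\phi\dot\phi\right)=-3E+\Or(E^{3/2})\,.
\end{equation}
Thus $E$ decays exponentially in $\rho$, and the logarithm of $e^{3\rho}(E+\frac32H\phi\dot\phi)$ has an integrable derivative. It follows that the comoving energy $M\equiv e^{3\rho}E$ has a finite and nonzero limit $M_\infty$. This is the familiar statement that an oscillating massive field behaves as dust~\cite{Turner,Rendall}.

We fix a background $\bar\phi(\rho)$, with $\rho=0$ at $t=0$, and call $\bar M$ its value of $M_\infty$. Shifting $\rho$ produces the congruence of solutions
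\begin{equation}\label{congr}
\phi=\bar\phi(\rho-\zeta),\qquad M_\infty=\bar M e^{3\zeta}\,.
\end{equation}
The late-time curvature perturbation of an arbitrary solution is accordingly
\begin{equation}\label{zinf}
\zeta_\infty=\tfrac13\ln\left(M_\infty/\bar M\right).
\end{equation}

\subsection{When the clock turns around}\label{turn}

Let $Z$ be a compact interval containing $\zeta=0$. We call a slice of constant $\rho$ \emph{regular} if none of the solutions~\eqref{congr} with $\zeta\in Z$ has $\dot\phi=0$ on it. We assume that the initial slice $\rho=0$ is regular, as it is during slow roll.

Near a regular slice, \eqref{congr} defines $\zeta(\rho,\phi)$, with $\partial_\phi\zeta=-H/\dot\phi$. With $\rho$ as time, the momentum and the Hamiltonian are
\begin{equation}
\pi=e^{3\rho}\dot\phi,\qquad \omega=\left(6\pi^2+12e^{6\rho}V\right)^{1/2}=6He^{3\rho}\,.
\end{equation}
The HJ function of the congruence is $S=-2e^{3\rho}H$~\cite{SB}. Indeed $dH/d\phi=-\dot\phi/2$ gives $\partial_\phi S=\pi$ and $\partial_\rho S=-\omega$. On a regular slice we introduce canonical coordinates $(\zeta,p)$ by
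\begin{equation}\label{coords}
\phi=\bar\phi(\rho-\zeta),\qquad \pi=\partial_\phi S+p\,\partial_\phi\zeta\,.
\end{equation}

The Schr\"odinger equation of quadratic perturbation theory in unitary gauge is~\cite{PV}
\begin{equation}\label{sch}
i\partial_t\psi_P=-\frac\alpha2\,\dot\tau\,\partial_\zeta^2\psi_P,\qquad \dot\tau\equiv\frac{V}{3e^{3\rho}\dot\phi^2}\,,
\end{equation}
with $\dot\tau$ evaluated on the background. Its solution is
\begin{equation}\label{psiP}
\psi_P(t)=\exp\left(\tfrac i2\alpha\,\tau(t)\,\partial_\zeta^2\right)\psi_P(0)\,.
\end{equation}
The coefficient $\dot\tau$ has a double pole at every turning point. However, $w\equiv V/V'$ is a smooth function, and $\frac{d}{dt}(e^{3\rho}\dot\phi)=-e^{3\rho}V'$ shows that
\begin{equation}\label{tau}
\tau(t)=\frac13\left[\frac{w}{e^{3\rho}\dot\phi}\right]_0^t-\frac13\int_0^t e^{-3\rho}\,w'\,dt
\end{equation}
is a primitive of $\dot\tau$. This expression makes sense whenever $\dot\phi\neq0$, and we use it to define $\psi_P(t)$ beyond the turning points. Along the times $t_j\to\infty$ at which $\bar\phi=0$, it converges to
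\begin{equation}\label{tauinf}
\boxed{\ \tau_\infty=-\left.\frac{w}{3\dot\phi}\right|_{t=0}-\frac13\int_0^\infty e^{-3\rho}\,w'\,dt\,.\ }
\end{equation}
The integral is finite because $dt=d\rho/H$ and $H\sim e^{-3\rho/2}$. We write $\psi_P^\infty$ for~\eqref{psiP} with $\tau=\tau_\infty$.

This continuation is the one dictated by the classical dynamics. In the coordinates~\eqref{coords}, the evolution from $\rho=0$ to another regular slice fixes every point $(\zeta,0)$. It also preserves area, so its differential at the origin is a \emph{shear},
\begin{equation}\label{shear}
(\zeta,p)\mapsto(\zeta+\tilde\tau p,\ p)\,.
\end{equation}
Between turning points Hamilton's equations give
\[
\frac{d\tilde\tau}{d\rho}=(\partial_\phi\zeta)^2\,\partial_\pi^2\omega=\frac{H^2}{\dot\phi^2}\,\frac{V}{3H^3e^{3\rho}}=\frac{\dot\tau}{H}\,.
\]
Hence $\tilde\tau-\tau$ is piecewise constant. The linear perturbation at fixed $\rho$,
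\begin{equation}\label{varphi}
\delta\phi=-\frac{\dot\phi}{H}\,(\zeta+\tilde\tau p)\,,
\end{equation}
solves a regular equation, so $\dot\phi\,\tilde\tau$ is smooth. By~\eqref{tau}, $\dot\phi\,\tau$ is smooth too. The zeros of $\dot\phi$ are simple, so a jump of $\tilde\tau-\tau$ would give $\dot\phi\,(\tilde\tau-\tau)$ a kink. We conclude that $\tilde\tau=\tau$ at all times.

\section{The WdW viewpoint at late times}\label{view}

With the covariant ordering of~\cite{PV}, the WdW equation is
\begin{equation}\label{wdw}
\boxed{\ \alpha^2\partial_\rho^2\Psi+\hat\omega^2\Psi=0,\qquad \hat\omega^2=-6\alpha^2\partial_\phi^2+12e^{6\rho}V(\phi)\,.\ }
\end{equation}
We collect its Cauchy data into
\begin{equation}\label{pm}
\psi_\pm=\tfrac1{\sqrt2}\left(\hat\omega^{1/2}\Psi\pm i\alpha\,\hat\omega^{-1/2}\partial_\rho\Psi\right)
\end{equation}
and consider solutions with $\psi_\pm\in L^2(d\phi)$. The conserved Klein Gordon charge is $\mathcal Q=\|\psi_+\|^2-\|\psi_-\|^2$.

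\subsection{What is left to measure}

The amplitude of the oscillations decays as $e^{-3\rho/2}$. We compensate for this by defining
\begin{equation}
v=e^{3\rho/2},\qquad s=1/v,\qquad y=v\phi,\qquad u_\pm(v,y)=v^{-1/2}\psi_\pm(\rho,\phi)\,.
\end{equation}
The momentum conjugate to $y$ is $\xi=v\dot\phi$, or $\hat\xi=-i\alpha\partial_y$. Then $\hat\omega^2=12v^2\hat M_s$, where
\begin{equation}
\hat M_s=\tfrac12\hat\xi^2+s^{-2}V(sy)
\end{equation}
is the comoving energy. At $s=0$ it reduces to the oscillator $\hat J=\frac12(\hat\xi^2+y^2)$, with eigenstates $|n\rangle$ (the usual Hermite functions) and eigenvalues $J_n=\alpha(n+\frac12)$. By~\eqref{V}, $\hat M_s\ge c\hat J$. We also set $\lambda=4/\sqrt3$.

\begin{proposition}
For every $\alpha>0$ and every solution of~\eqref{wdw} with $\psi_\pm\in L^2$, there are square-summable sequences $a_n$, $b_n$ such that
\begin{equation}\label{asym}
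u_+=\sum_n a_n\,e^{-i\lambda\sqrt{J_n}\,v/\alpha}|n\rangle+o(1),\qquad
u_-=\sum_n b_n\,e^{i\lambda\sqrt{J_n}\,v/\alpha}|n\rangle+o(1)
\end{equation}
in norm as $v\to\infty$. Each pair of such sequences comes from exactly one solution, and $\mathcal Q=\sum_n(|a_n|^2-|b_n|^2)$.
\end{proposition}

The expanding solutions are those with $b_n=0$, and on them $\mathcal Q$ is positive definite. Since $\hat M_s|n\rangle\to J_n|n\rangle$, the late-time probability of finding $M=J_n$ is proportional to $|a_n|^2$. By~\eqref{zinf}, the curvature perturbation takes the values
\begin{equation}
\zeta_n=\frac13\ln\frac{\alpha\,(n+\frac12)}{\bar M}\,.
\end{equation}

\subsection{The dictionary}\label{dict}

We prepare the perturbations in a normalized state supported in $Z$,
\begin{equation}\label{packet}
\psi_P(0,\zeta)=\sigma^{-1/2}F(\zeta/\sigma),\qquad \sqrt\alpha\le\sigma\le1\,.
\end{equation}
The profile $F$ may depend on $\alpha$ and $\sigma$, provided that it stays in a bounded set of Schwartz functions. In unitary gauge $\sqrt{-g}\,\partial^\phi S=\sqrt6\,e^{3\rho}\dot\phi$. Up to a constant normalization, \eqref{PV} therefore prescribes the initial data
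\begin{equation}\label{data}
\Psi=\frac{e^{iS/\alpha}\,\psi_P(0,\zeta)}{(12\,|\dot\phi|)^{1/2}},\qquad \alpha\,\partial_\rho\Psi=i(\partial_\rho S)\,\Psi\qquad\text{at }\rho=0\,,
\end{equation}
with $\dot\phi$ evaluated on the congruence. Whenever a function of $\zeta$ is regarded as a function of $\phi$, we multiply it by a fixed smooth cutoff equal to one near $Z$.

\begin{theorem}
Let $V$ satisfy~\eqref{V}, let $\alpha$ be small, and let $\Psi$ be the exact solution of~\eqref{wdw} with data~\eqref{data}.

\emph{(i)} On each regular slice, whatever the number of turning points that precede it, there is a constant phase $\gamma_\rho$ such that
\begin{equation}\label{finite}
\Psi=e^{i\gamma_\rho}\,\frac{e^{iS/\alpha}\,\psi_P(t,\zeta)}{(12\,e^{3\rho}|\dot\phi|)^{1/2}}+\Or(\alpha/\sigma)
\end{equation}
in the norm $\|\hat\omega^{1/2}\,\cdot\,\|$. Here $t$ is the background time of the slice.

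\emph{(ii)} There are a constant phase $\gamma$ and an angle $\bar\vartheta$ such that
\begin{equation}\label{main}
\boxed{\ a_n=\frac{e^{i\gamma-in\bar\vartheta}}{\sqrt{3n+3/2}}\ \psi_P^\infty(\zeta_n)+\Or(\alpha/\sigma),\qquad b_n=\Or(\alpha/\sigma)\,.\ }
\end{equation}
The errors are measured in the $\ell^2$ norm of the whole sequence. The angle $\bar\vartheta$ is the asymptotic phase of the background oscillation, defined in~\eqref{theta}.

The constants in the errors depend on $V$, the background, $Z$ and the bounds on $F$, and in \emph{(i)} on the slice. They do not depend on $\alpha$ or $\sigma$. The conclusions are unchanged if the initial $\psi_\pm$ are modified by $\Or(\alpha/\sigma)$.
\end{theorem}

For $\sigma=1$, and before the first turning point, \eqref{finite} is the relation~\eqref{PV} in unitary gauge. Eq.~\eqref{main} has the same structure. Its measure factor is $(d\zeta_n/dn)^{1/2}$, and its error for $\sigma=1$ is still $\Or(\alpha)$. The entire history of the patch enters the probabilities through two classical numbers, $\bar M$ and $\tau_\infty$.

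\subsection{Deviations that do not pile up}

It is pointed out in~\cite{PV} that the nonlinear terms of the WdW equation move quantum averages away from the classical trajectory. The theorem bounds the total effect. For any bounded Lipschitz function $f$,
\begin{equation}\label{drift}
\frac{\sum_n|a_n|^2f(\zeta_n)}{\sum_n|a_n|^2}=\int d\zeta\,|\psi_P^\infty|^2f+\Or(\alpha)\,,
\end{equation}
uniformly in $\sigma$.

To see this, subtract a constant so that $f(0)=0$, and call $c_n$ the leading term of $a_n$ in~\eqref{main}. Because $\alpha/\sigma^2\le1$, the function $\psi_P^\infty$ again has the form~\eqref{packet} with a bounded Schwartz profile. Hence $\|fc\|\le C\sigma$ and
\[
|\langle a,fa\rangle-\langle c,fc\rangle|\le2\|fc\|\,\|a-c\|+\sup|f|\,\|a-c\|^2\le C\alpha\,.
\]
Next, $\langle c,fc\rangle$ is a Riemann sum, with step $\Or(\alpha)$ near $Z$, of a function whose total variation is $\Or(1)$. The region away from $Z$ is negligible (see the end of Sec.~\ref{tools}). The sum therefore differs from the integral by $\Or(\alpha)$. The same argument with $f=1$ shows that the denominator is $1+\Or(\alpha/\sigma)$. It divides a quantity of order $\sigma$, which gives~\eqref{drift}.

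\section{Exact evolution}\label{exact}

\subsection{Removing the second time derivative}\label{remove}

In this subsection and in the appendix we omit the hats on $\omega$ and $E$. We have $\omega^2=12e^{6\rho}E$, with
\begin{equation}
E=K+V,\qquad K=\tfrac12P^2,\qquad P=-ih\,\partial_\phi,\qquad h=\alpha e^{-3\rho}\,.
\end{equation}
Since $V\ge c\phi^2$, the zero-point energy gives $E\ge ch$. Expanding $\|Ef\|^2$ with the identity $KV+VK=PVP-\frac12h^2V''$, we obtain
\begin{equation}\label{basic}
\|Kf\|+\|\phi^2f\|+\|\phi Pf\|\le C\|Ef\|,\qquad \alpha\|\omega^{-1}\|\le C\sqrt h\,,
\end{equation}
with constants that depend only on $V$. Because $\partial_\rho E=-6K$, the operator $B=3(VE^{-1}+E^{-1}V)$ and its $\rho$-derivative are uniformly bounded.

We need to differentiate powers of $\omega$. Let $\omega_j$ be its eigenvalues. For a Schwartz function $m(x)=\int\tilde m(k)e^{ikx}dk$, define
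\begin{equation}\label{Bm}
B[m]=\int dk\,\tilde m(k)\,\omega^{ik}B\,\omega^{-ik},\qquad\text{that is,}\qquad B[m]_{jl}=m\!\left(\ln\frac{\omega_j}{\omega_l}\right)B_{jl}\,.
\end{equation}
Then $\|B[m]\|\le C\|\tilde m\|_{L^1}$ and $\omega^aB[m]\,\omega^{-a}=B[e^{ax}m]$. With $x=\ln(\omega_j/\omega_l)$, the definition of $B$ gives $(\partial_\rho\omega^2)_{jl}=\omega_j\omega_lB_{jl}/\cosh x$. The matrix elements of $\partial_\rho\omega^z$ follow upon multiplying by $(\omega_j^z-\omega_l^z)/(\omega_j^2-\omega_l^2)$, so
\begin{equation}\label{dz}
\partial_\rho\omega^z=\omega^{z/2}B[m_z]\,\omega^{z/2},\qquad m_z(x)=\frac{2\sinh(zx/2)}{\sinh2x}\,.
\end{equation}
For $z=ik$ this shows that $\|\partial_\rho\omega^{ik}\|$ grows at most polynomially in $k$. By~\eqref{Bm}, $\partial_\rho B[m]$ is then uniformly bounded for every Schwartz $m$. For $z=1$ it shows that $(\partial_\rho\omega)\omega^{-1}$ and $\omega^{-1}\partial_\rho\omega$ are uniformly bounded. The domain of $\omega$ does not depend on $\rho$, so the equation
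\begin{equation}\label{root}
i\alpha\,\partial_\rho\psi=\omega\,\psi
\end{equation}
has a unitary propagator $U(\rho)$, with $U(0)=1$~\cite[Sec.~X.12]{RS}.

In terms of $\vec\psi=(\psi_+,\psi_-)$, the WdW equation reads
\begin{equation}
\partial_\rho\vec\psi=\left(-\frac i\alpha\boldsymbol\omega+\mathbf L\right)\vec\psi,\qquad
\boldsymbol\omega=\begin{pmatrix}\omega&0\\0&-\omega\end{pmatrix},\qquad
\mathbf L=\begin{pmatrix}L_1&L_2\\L_2&L_1\end{pmatrix}.
\end{equation}
Here $L_1=B[m_{1/2}\sinh\frac x4]$ and $L_2=B[m_{1/2}\cosh\frac x4]$ are the antihermitian and hermitian parts of $(\partial_\rho\omega^{1/2})\omega^{-1/2}$. They are bounded, so the Cauchy problem is well posed.

The term $\mathbf L$ does not decay in time, but it is a commutator. One checks on matrix elements that $\mathbf L=i[\boldsymbol\omega,\mathbf X]$, with
\begin{equation}
\mathbf X=-i\begin{pmatrix}X_1&X_2\\-X_2&-X_1\end{pmatrix}\omega^{-1},\quad
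X_1=B\!\left[\frac{m_{1/2}\sinh\frac x4}{e^x-1}\right],\quad
X_2=B\!\left[\frac{m_{1/2}\cosh\frac x4}{e^x+1}\right].
\end{equation}
Both functions in brackets are Schwartz. Hence $\mathbf X$ and $\partial_\rho\mathbf X$ are uniformly bounded operators times $\omega^{-1}$.

By~\eqref{basic}, $\|\alpha\mathbf X\|\le\frac12$ once $h$ is small enough. This happens eventually for any $\alpha$, and for all $\rho\ge0$ if $\alpha$ is small. In that range we write $\vec\psi=(1+\alpha\mathbf X)\,\mathbf U\vec c$, where $\mathbf U=\mathrm{diag}(U,\bar U)$ and $\bar U$ is the complex conjugate of $U$. The equation becomes
\[
\partial_\rho\vec c=-\alpha\,\mathbf U^{-1}(1+\alpha\mathbf X)^{-1}(\partial_\rho\mathbf X-\mathbf L\mathbf X)\,\mathbf U\vec c\,,
\]
so that
\begin{equation}\label{cdot}
\|\partial_\rho\vec c\,\|\le C\alpha\,\|\omega^{-1}\mathbf U\vec c\,\|\le C\sqrt\alpha\,e^{-3\rho/2}\|\vec c\,\|\,.
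\end{equation}
The coefficient is integrable. Therefore $\vec c$ has a limit $\vec c_\infty$, the map from Cauchy data to $\vec c_\infty$ is a bounded bijection, and
\begin{equation}\label{cinf}
\|\vec\psi-\mathbf U\vec c_\infty\|\to0\,.
\end{equation}

For small $\alpha$ we can compare $\vec\psi$ with any reference solution $\mathbf U\vec f$. Write $\vec c=\vec f+(\vec c-\vec f)$ in the middle term of~\eqref{cdot}, and apply Gronwall's inequality to $\vec c-\vec f$. This gives
\begin{equation}\label{stab}
\sup_{\rho\ge0}\|\vec\psi-\mathbf U\vec f\|\le C\|\vec\psi(0)-\vec f\|+C\alpha\,\sup_{\rho\ge0}\,e^{3\rho/2}\|\omega^{-1}\mathbf U\vec f\|\,.
\end{equation}

\subsection{Late-time modes}\label{modes}

In the variables $(v,y)$, eq.~\eqref{root} is
\begin{equation}\label{Omega}
i\alpha\,\partial_vu=\hat\Omega(s)\,u,\qquad \hat\Omega(s)=\lambda\hat M_s^{1/2}+s\,\widehat{y\xi},\qquad \widehat{y\xi}\equiv\tfrac12(y\hat\xi+\hat\xi y)\,.
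\end{equation}
Taylor's theorem gives $\hat M_s=\hat J+\frac s6V'''(0)\,y^3+\Or(s^2y^4)$. The terms of order $s$ are not integrable in $v$. However, they have no diagonal elements in the basis $|n\rangle$, so we can define
\[
d_n=-\tfrac16V'''(0)\,(\hat J-J_n)^{-1}y^3|n\rangle,\qquad
e_n=-\lambda^{-1}(\hat J^{1/2}-J_n^{1/2})^{-1}\,\widehat{y\xi}\,|n\rangle\,.
\]
These are finite combinations of neighboring oscillator states.

By construction $(\hat M_s-J_n)(|n\rangle+sd_n)=\Or(s^2)$, and $(\hat M_s-J_l)|l\rangle=\Or(s)$ for each $l$. The spectral theorem gives
\[
\|(\hat M_s^{1/2}-J_l^{1/2})f\|\le J_l^{-1/2}\,\|(\hat M_s-J_l)f\|\,,
\]
so both estimates carry over to the square roots. The second one yields $\hat M_s^{1/2}e_n=\hat J^{1/2}e_n+\Or(s)$. Altogether,
\begin{equation}\label{quasi}
\big(\hat\Omega(s)-\lambda\sqrt{J_n}\big)\big(|n\rangle+sd_n+se_n\big)=\Or(s^2)\,.
\end{equation}
The $v$-derivative of $s(d_n+e_n)$ is also $\Or(s^2)$, and $s^2$ is integrable. Duhamel's formula then provides exact solutions $u_n$ of~\eqref{Omega} with
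\begin{equation}\label{cook}
\big\|u_n(v)-e^{-i\lambda\sqrt{J_n}\,v/\alpha}|n\rangle\big\|\le C_{n,\alpha}/v\,.
\end{equation}
We will need the size of this constant when $\alpha$ is small and $J_n$ stays in a compact subset of $(0,\infty)$. There $d_n$ and $e_n$ are $\Or(\alpha^{-1})$, also after multiplication by a fixed polynomial in $y$ and $\hat\xi$. The error in~\eqref{quasi} is then $\Or(s^2/\alpha)$, and $C_{n,\alpha}\le C\alpha^{-2}$.

By unitarity and~\eqref{cook}, the $u_n$ are orthonormal. We show in App.~\ref{app} that they are complete. Expanding the two components of $\mathbf U\vec c_\infty$ in the $u_n$ and their complex conjugates, and using~\eqref{cinf}, we obtain~\eqref{asym}. The formula for $\mathcal Q$ follows by taking $v\to\infty$. This proves the proposition.

\section{Semiclassical evolution}\label{semi}

\subsection{Tools}\label{tools}

We write $\Op(a)$ for the Weyl quantization of $a$, with $\alpha$ in place of $\hbar$. The notation $\Or(\alpha^\infty)$ means smaller than every power of $\alpha$. A state $u$ is \emph{localized} on a compact set of phase space if $u=\Op(\chi)u+\Or(\alpha^\infty)$ for every smooth cutoff $\chi$ equal to one near that set. We use the following standard facts~\cite{Zworski,DS,Duistermaat}.

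\begin{itemize}
\item[(a)] For Schwartz symbols, $\frac i\alpha[\Op(a),\Op(b)]$ quantizes the derivative of $b$ along the Hamiltonian flow of $a$. The remainder is $\alpha^2$ times a bound involving finitely many derivatives of the symbols. Conjugation by $e^{i\theta\hat J/\alpha}$ rotates Weyl symbols exactly.

\item[(b)] If $f$ is smooth with compact support, $f(\hat M_s)$ has Weyl symbol $f(M_s)+\alpha^2f_2+\dots$. Each coefficient is a differential expression in $M_s$, covariant under rotations of phase space. The expansion is uniform in $s\in[0,1]$ by~\eqref{V}. In particular, on states localized away from the origin, powers of $\hat M_s$ act as operators with smooth symbols, up to $\Or(\alpha^\infty)$.

\item[(c)] Let a self-adjoint Hamiltonian have a smooth, possibly time-dependent symbol $a+\Or(\alpha^2)$, of compact support up to $\Or(\alpha^\infty)$. Over a finite time its propagator moves localized states along the flow of $a$. It conjugates symbols into symbols with a complete expansion in $\alpha$, given by composition with the flow up to $\Or(\alpha^2)$ (Egorov's theorem).

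\item[(d)] The same propagator is a Fourier integral operator whose principal symbol is the canonical half-density, up to action and Maslov phases. We say that such an operator \emph{quantizes} the corresponding canonical map. Products quantize compositions. If the map has a generating function $W(q',p)$ on a rectangle, the kernel acting on states localized there is
\begin{equation}\label{fio}
\frac{e^{i\gamma}}{2\pi\alpha}\int dp\;e^{i[W(q',p)-pq]/\alpha}A(q',p),\qquad A=|\partial_{q'}\partial_pW|^{1/2}+\Or(\alpha)\,.
\end{equation}
Here $\gamma$ is constant, the estimate on $A$ holds with all derivatives, and a cutoff in $p$ is understood.
\end{itemize}

The packet~\eqref{packet} is localized on the segment $Z\times\{0\}$, because $\alpha/\sigma\le\sqrt\alpha$. The next lemma says that its evolution is fixed by a single classical number.

\begin{lemma}
Let $T$ quantize a canonical map that fixes $(\zeta,0)$ for all $\zeta$ near $Z$. Let $\tau_*$ be the shear of this map at the origin, as in~\eqref{shear}. Then, for $\zeta$ near $Z$,
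\begin{equation}\label{lemma}
\left|T\psi_P(0)-e^{i\gamma}\,e^{\frac i2\alpha\tau_*\partial_\zeta^2}\,\psi_P(0)\right|\le\frac\alpha\sigma\ \frac{C\,\sigma^{-1/2}}{1+\zeta^2/\sigma^2}\,.
\end{equation}
\end{lemma}

\begin{proof}
The differential is a shear at every point of the fixed segment. Near the segment the map therefore has a generating function $W=\zeta p-\frac12p^2\beta(\zeta,p)$, with $\beta$ smooth and $\beta(0,0)=\tau_*$. Substituting $p=\alpha k/\sigma$ in~\eqref{fio},
\[
T\psi_P(0)=\frac{e^{i\gamma}}{2\pi\sqrt\sigma}\int dk\,e^{ik\zeta/\sigma}\left\{\exp\left[-\frac{i\alpha k^2}{2\sigma^2}\,\beta\!\left(\zeta,\frac{\alpha k}\sigma\right)\right]A\!\left(\zeta,\frac{\alpha k}\sigma\right)\tilde F(k)\right\},
\]
where $\tilde F$ is the Fourier transform of $F$ and $A=1+\Or(p)+\Or(\alpha)$. The second term in~\eqref{lemma} is the same integral with $\beta=\tau_*$ and $A=1$. Since $\alpha/\sigma^2\le1$ and $\tilde F$ is Schwartz, this replacement changes the expression in braces, and its first three $k$-derivatives, by at most
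\[
C\,\frac\alpha\sigma\left(1+\frac{|\zeta|}\sigma\right)\frac1{1+k^2}\,.
\]
For $|\zeta|\le\sigma$ we integrate this bound directly. For $|\zeta|>\sigma$ we first integrate by parts three times in $k$.
\end{proof}

Outside any fixed neighborhood of $Z$, the freely evolved packet is $\Or(\alpha^\infty)$ and decays rapidly. Indeed, each integration by parts against the free propagator gains a factor $\alpha/\sigma$ divided by the distance from $Z$.

\subsection{Through a finite number of turning points}\label{fin}

On a regular slice define
\begin{equation}
(\mathcal I_\rho f)(\phi)=e^{iS/\alpha}\,|\partial_\phi\zeta|^{1/2}f(\zeta)\,.
\end{equation}
This operator quantizes the change of coordinates~\eqref{coords}. For the packets that we consider, fact (b) and a Taylor expansion of the symbol around $\pi=\partial_\phi S$ give
\begin{equation}\label{wkb}
\hat\omega^{\pm1/2}\,e^{iS/\alpha}f=(6He^{3\rho})^{\pm1/2}\,e^{iS/\alpha}f+\Or\big(\alpha\|\partial_\phi f\|+\alpha\|f\|\big)\,.
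\end{equation}
The data~\eqref{data} therefore have $\psi_+=\mathcal I_0\psi_P(0)+\Or(\alpha/\sigma)$ and $\psi_-=\Or(\alpha/\sigma)$. Our reference solution is
\begin{equation}
\psi_{\rm ref}(\rho)=U(\rho)\,\mathcal I_0\,\psi_P(0)\,,
\end{equation}
and we call it $u_{\rm ref}$ in the variables $(v,y)$.

Over a finite time the congruence stays in a compact set where $E>0$. By (b), (c) and (d), $U(\rho)$ quantizes the classical evolution there. Turning points play no role in this step, since the clock is $\rho$. If the final slice is regular, $\mathcal I_\rho^\dagger U(\rho)\,\mathcal I_0$ satisfies the hypothesis of the lemma, and its shear is $\tau(t)$ by Sec.~\ref{turn}. Hence
\begin{equation}\label{reffin}
\psi_{\rm ref}(\rho)=e^{i\gamma_\rho}\,\mathcal I_\rho\,\psi_P(t)+\Or(\alpha/\sigma)\,.
\end{equation}

\subsection{Infinitely many oscillations in a finite time}\label{nf}

Facts (c) and (d) say nothing about $v\to\infty$. We now take out the fast oscillation, so that what remains is an evolution over a finite interval of $s=1/v$.

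\subsubsection*{Normal form}

Set $y=\sqrt{2J}\cos\theta$ and $\xi=-\sqrt{2J}\sin\theta$. Fix an annulus in phase space whose interior contains the values $J=\bar Me^{3\zeta}$, $\zeta\in Z$. The symbols below are cut off by functions of $J$ equal to one near this annulus. Let $\Omega_0(J)$ be $\lambda\sqrt J$ with such a cutoff. Its flow is
\begin{equation}
\Phi_v(J,\theta)=\big(J,\ \theta+\Omega_0'(J)\,v\big)\,.
\end{equation}

Let $G(s)=\Op(g(s))$ be self-adjoint, with $g(0)=0$. The substitution $u=e^{-iG/\alpha}\tilde u$ replaces $\hat\Omega$ in~\eqref{Omega} by
\begin{equation}
\tilde\Omega=e^{iG/\alpha}\,\hat\Omega\,e^{-iG/\alpha}+s^2\int_0^1dk\;e^{ikG/\alpha}\,(\partial_sG)\,e^{-ikG/\alpha}\,.
\end{equation}
By (b) and (c), on the annulus $\tilde\Omega$ has a symbol with a complete expansion in $\alpha$. There is no term linear in $\alpha$, and the coefficients are smooth in $s$ down to $s=0$.

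Adding $s^jg_j$ to $g$ does not affect the Taylor coefficients of this symbol below order $s^j$. At order $s^j$ it adds the symbol of $\frac i\alpha[\Op(g_j),\Omega_0(\hat J)]$, which is
\begin{equation}\label{homol}
-\Omega_0'(J)\,\partial_\theta g_j+\Or(\alpha^2)\,.
\end{equation}
Since $\Omega_0'\ne0$ on the annulus, we can in this way cancel any term with zero average over $\theta$.

At order $s$ the symbol of $\hat\Omega$ is linear in $y^3$ and $y\xi$. Both have zero average. By rotation covariance, the order-$s$ term has zero average at every order in $\alpha$, and so do the corrections in~\eqref{homol}. We choose $g_1$, order by order in $\alpha$, so as to cancel this term completely. For $j\ge2$ we choose $g_j$ independent of $\alpha$, so as to cancel the $\theta$-dependence at order $s^j\alpha^0$. Borel's lemma provides a smooth real $g$ with these expansions. On the annulus we are left with
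\begin{equation}\label{normal}
\tilde\Omega=\Omega_0(\hat J)+s^2\,\Op\big(z(s,J)+r(s,J,\theta)\big)+\Or(\alpha^2s^2)+\Or(\alpha^\infty)\,.
\end{equation}
Here $z$ and $r$ are real, smooth and independent of $\alpha$, and $r$ vanishes to infinite order at $s=0$. Cancelling the order-$s$ term only at leading order in $\alpha$ would have left an error $\alpha^2s$, which is not integrable in $v$.

\subsubsection*{Interaction picture}

The operator $\Op(z)$ commutes with $\hat J$. To treat $r$, differentiate
\[
e^{i\Omega_0(\hat J)k/\alpha}\,\Op(r\circ\Phi_{v-k})\,e^{-i\Omega_0(\hat J)k/\alpha}
\]
with respect to $k$, use (a), and integrate from $0$ to $v$. The derivatives of $\Phi_v$ grow polynomially in $v$, so for some fixed integer $N$
\begin{equation}
\left\|e^{i\Omega_0(\hat J)v/\alpha}\,\Op(r)\,e^{-i\Omega_0(\hat J)v/\alpha}-\Op(r\circ\Phi_v)\right\|\le C\alpha^2v^N\|r(s)\|_{C^N}\le C\alpha^2\,.
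\end{equation}
The last step uses that $r$ vanishes to infinite order. For the same reason
\begin{equation}
\Omega_{\rm int}(s)=z(s)+r(s)\circ\Phi_{1/s}
\end{equation}
is smooth down to $s=0$.

Choose $v_1=1/s_1$ large but independent of $\alpha$. We require that at $v_1$ the congruence is inside the annulus, and that for $s\le s_1$ the flows of $g$ and $\Omega_{\rm int}$ do not take it out. This is possible because these flows move points by $\Or(s_1)$. Since $\partial_v=-s^2\partial_s$, the interaction propagator obeys
\begin{equation}
-i\alpha\,\partial_s\mathcal W=\Op(\Omega_{\rm int}(s))\,\mathcal W,\qquad \mathcal W(s_1)=1\,.
\end{equation}
This is a smooth evolution on the finite interval $[0,s_1]$, so (c) and (d) apply to it. Define
\begin{equation}\label{uapp}
\begin{split}
u_{\rm app}(v)&=e^{-iG(s)/\alpha}\,e^{-i\Omega_0(\hat J)v/\alpha}\,\mathcal W(s)\,u_1\,,\\
u_1&=e^{i\Omega_0(\hat J)v_1/\alpha}\,e^{iG(s_1)/\alpha}\,u_{\rm ref}(v_1)\,.
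\end{split}
\end{equation}
This state is localized in the annulus uniformly in $v$, because the only factor that acts for a long time commutes with $\hat J$. It equals $u_{\rm ref}$ at $v_1$, and it solves~\eqref{Omega} up to $\Or(\alpha^2s^2)+\Or(\alpha^\infty)$. Duhamel's formula, which costs a factor $1/\alpha$, gives
\begin{equation}\label{mid}
\|u_{\rm ref}(v)-u_{\rm app}(v)\|\le C\alpha\qquad\text{for }v_1\le v\le v_*\equiv\alpha^{-4}\,.
\end{equation}

At $v=v_*$ we have $e^{-iG/\alpha}=1+\Or(\alpha^3)$ and $\mathcal W=\mathcal W(0)+\Or(\alpha^3)$. For later times we use~\eqref{cook}. The annulus contains $\Or(1/\alpha)$ levels, so by Cauchy--Schwarz the additional error is at most $C\alpha^{-1/2}\alpha^{-2}/v_*=C\alpha^{3/2}$. Therefore
\begin{equation}\label{late}
\big\|u_{\rm ref}(v)-e^{-i\lambda\hat J^{1/2}v/\alpha}\,u_\infty\big\|\le C\alpha\quad\text{for all }v\ge v_*,\qquad u_\infty\equiv\mathcal W(0)\,u_1\,.
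\end{equation}

\subsubsection*{Back to the WdW equation}

We have shown that, at all times, $u_{\rm ref}$ is within $\Or(\alpha)$ of a vector in the spectral subspace $\hat J\ge c$. On that vector $\hat J^{-1/2}$ is bounded, and on the remainder it is at most $(2/\alpha)^{1/2}$. Since $\hat M_s^{-1}\le C\hat J^{-1}$,
\[
e^{3\rho/2}\|\hat\omega^{-1}\psi_{\rm ref}\|=\|(12\hat M_s)^{-1/2}u_{\rm ref}\|\le C\,.
\]
The stability bound~\eqref{stab} now gives
\begin{equation}\label{unif}
\sup_{\rho\ge0}\big(\|\psi_+-\psi_{\rm ref}\|+\|\psi_-\|\big)\le C\alpha/\sigma\,.
\end{equation}
The same bound holds if the initial $\psi_\pm$ are modified by $\Or(\alpha/\sigma)$.

Because $\sqrt2\,\hat\omega^{1/2}\Psi=\psi_++\psi_-$, eqs.~\eqref{unif}, \eqref{reffin} and~\eqref{wkb} prove part (i) of the theorem. Sending $v\to\infty$ in~\eqref{unif} and~\eqref{late}, we also find
\begin{equation}\label{an}
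a_n=\langle n|u_\infty\rangle+\Or(\alpha/\sigma),\qquad b_n=\Or(\alpha/\sigma)\qquad\text{in }\ell^2\,.
\end{equation}

\subsection{Reading off the amplitudes}

\subsubsection*{The classical map}

The state $u_\infty$ is obtained from $u_{\rm ref}(1)$ by a product of finite-time propagators. This product quantizes a canonical map, which we now identify.

The classical version of~\eqref{uapp} expresses each trajectory near the congruence as
\begin{equation}\label{cl}
(y,\xi)(v)=\kappa_s\circ\Phi_v\big(\Theta(s)\big)\,.
\end{equation}
Here $\kappa_s=\mathrm{id}+\Or(s)$ is the unit-time flow of $g(s)$. The point $\Theta(s)$ follows the flow of $\Omega_{\rm int}$, and is smooth in $s\in[0,s_1]$ and in the initial data. Its $J$ component is constant up to $\Or(s^\infty)$, because $z$ does not depend on $\theta$. The canonical map thus sends the initial data to $\Theta(0)=(M_\infty,\vartheta)$, where
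\begin{equation}\label{theta}
\vartheta=\lim_{v\to\infty}\left(\theta(v)-\frac{\lambda v}{2\sqrt{M_\infty}}\right).
\end{equation}

The shift $\rho\to\rho+\zeta$ multiplies $v$, $y$, $\xi$ and $\sqrt{M_\infty}$ by the same factor $e^{3\zeta/2}$. So all the members of the congruence have the same asymptotic phase $\bar\vartheta$. We use the final canonical coordinates
\begin{equation}\label{final}
\zeta_\infty=\tfrac13\ln(M_\infty/\bar M),\qquad p_\infty=-3M_\infty(\vartheta-\bar\vartheta)\,.
\end{equation}
By~\eqref{congr}, the map $(\zeta,p)\mapsto(\zeta_\infty,p_\infty)$ fixes every point $(\zeta,0)$.

Let $\tau_*$ be its shear. The linear perturbation with initial data $(\zeta,p)=(-\tau_*,1)$ has $\delta M_\infty=0$. In~\eqref{cl}, the only term of the differential that grows with $v$ is $v\,\Omega_0''\,\delta J$. For this perturbation $\delta J=\Or(s^\infty)$, so $\delta y$ stays bounded and $\delta\phi=s\,\delta y\to0$. On the other hand, \eqref{varphi} gives $\delta\phi=-(\dot\phi/H)(\tau(t)-\tau_*)$. At the times $t_j$ we have $V=0$, so $|\dot\phi|/H=\sqrt6$. Hence $\tau(t_j)\to\tau_*$, that is,
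\begin{equation}\label{same}
\tau_*=\tau_\infty\,.
\end{equation}

\subsubsection*{Sampling}

The state $u_\infty$ is localized on the radial segment $\theta=\bar\vartheta$, $J\in\bar Me^{3Z}$. Its components with $\zeta_n$ outside a neighborhood of $Z$ are $\Or(\alpha^\infty)$ in $\ell^2$. To compute the others, rotate the segment onto the half-line $y=0$, $\xi>0$:
\[
u'=e^{i(\bar\vartheta+\pi/2)\hat n}\,u_\infty,\qquad \langle n|u_\infty\rangle=e^{-in(\bar\vartheta+\pi/2)}\langle n|u'\rangle\,,
\]
where $\hat n$ is the number operator. Near $y=0$, and for $J_n$ in a compact subset of $(0,\infty)$, the Hermite functions have a complete WKB expansion~\cite{Olver}. Its coefficients are smooth in $(y,J_n)$, and its leading term is
\begin{equation}
\langle y|n\rangle\simeq\sqrt{\frac2\pi}\,\frac{\cos\left(\Sigma(y,J_n)/\alpha-n\pi/2\right)}{(2J_n-y^2)^{1/4}},\qquad
\Sigma(y,J)=\int_0^y\sqrt{2J-y'^2}\,dy'\,.
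\end{equation}
Of the two exponentials in the cosine, the one with negative momentum has an $\Or(\alpha^\infty)$ overlap with $u'$. Up to such errors,
\begin{equation}
\langle n|u_\infty\rangle=e^{-in\bar\vartheta}\sqrt\alpha\;(\mathcal Fu')(J_n),\qquad
(\mathcal Fu')(J)=\int\frac{dy}{\sqrt{2\pi\alpha}}\,e^{-i\Sigma(y,J)/\alpha}A(y,J)\,u'(y)\,,
\end{equation}
where $A=(2J-y^2)^{-1/4}+\Or(\alpha)$ is smooth.

The leading term of $A$ equals $|\partial_y\partial_J\Sigma|^{1/2}$. So $\mathcal F$ quantizes the passage to the coordinate $J$ and the momentum $-\partial_J\Sigma=-\arcsin(y/\sqrt{2J})$. In terms of the angle before the rotation, this momentum is $-(\theta-\bar\vartheta)$. The unitary change of variable $J=\bar Me^{3\zeta}$ then leads to the coordinates~\eqref{final} and produces a factor $(3J)^{-1/2}$. Since $\alpha/(3J_n)=1/(3n+\frac32)$,
\begin{equation}
\langle n|u_\infty\rangle=\frac{e^{-in\bar\vartheta}}{\sqrt{3n+3/2}}\;\big(T\psi_P(0)\big)(\zeta_n)+\Or(\alpha^\infty)\,,
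\end{equation}
where $T$ quantizes $(\zeta,p)\mapsto(\zeta_\infty,p_\infty)$.

The lemma applies to $T$, with shear $\tau_\infty$ by~\eqref{same}. Its bound is pointwise, so we can evaluate it at the points $\zeta_n$. Near $Z$ their spacing is of order $\alpha\le\sigma$. The squared $\ell^2$ error is therefore at most
\[
\frac{C\alpha^2}{\sigma^2}\sum_{\zeta_n\ {\rm near}\ Z}\frac{\alpha/\sigma}{(1+\zeta_n^2/\sigma^2)^2}\le\frac{C\alpha^2}{\sigma^2}\,.
\]
Away from $Z$, the samples of $\psi_P^\infty$ are negligible by the remark after the lemma. Together with~\eqref{an}, this proves~\eqref{main} and completes the proof of the theorem.

\section{Application to two models}\label{models}

\subsubsection*{Model 1: Quadratic potential}

For $V=\phi^2/2$ we have $w=\phi/2$, and
\begin{equation}
\tau_\infty=-\left.\frac{\phi}{6\dot\phi}\right|_{t=0}-\frac16\int_0^\infty e^{-3\rho}\,dt\,.
\end{equation}
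Take a Gaussian $\psi_P(0)\propto e^{-\zeta^2/4\sigma^2}$ with $\sigma$ of order $\sqrt\alpha$. If $Z$ contains $0$ in its interior, restricting the Gaussian to $Z$ makes an exponentially small change. Eq.~\eqref{main} gives the distribution of the number of inflaton quanta in the patch,
\begin{equation}
|a_n|^2\simeq\frac{1}{(3n+\frac32)\sqrt{2\pi}\,\sigma_\infty}\exp\left(-\frac{\zeta_n^2}{2\sigma_\infty^2}\right),\qquad
\sigma_\infty^2=\sigma^2+\frac{\alpha^2\tau_\infty^2}{4\sigma^2}\,.
\end{equation}
The absolute errors, summed over $n$, are $\Or(\sqrt\alpha)$. The variance is at least $\alpha|\tau_\infty|$. If the initial slice is deep in slow roll, one estimates $\tau_\infty\simeq1/(6\epsilon H)$ with $\epsilon=-\dot H/H^2$. This is the $1/\epsilon$ enhancement noticed in~\cite{PV}.

\subsubsection*{Model 2: A solvable potential}

The potential $V=\sinh^2(\nu\phi)/(2\nu^2)$ with $\nu^2=3/8$ is integrable~\cite{deRitis}. It grows too fast to satisfy~\eqref{V}, so we use it only as an independent check. In the coordinates
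\[
x^0=\frac v\nu\cosh\nu\phi,\qquad x^1=\frac v\nu\sinh\nu\phi\,,
\]
the WdW equation becomes $\left[\alpha^2(\partial_0^2-\partial_1^2)+(x^1)^2\right]\Psi=0$. It has the exact solutions
\begin{equation}
\Psi_n=e^{-i\sqrt{2J_n}\,x^0/\alpha}\,\langle x^1|n\rangle\,.
\end{equation}
As $v\to\infty$ at fixed $y$, we have $x^1\to y$ and $x^0=v/\nu+\Or(1/v)$. Since $\sqrt2/\nu=\lambda$, this reproduces the modes in~\eqref{asym}.

Classically $\dot x^0$ is conserved and $M_\infty=\frac12(\dot x^0)^2$. We can therefore compute the shear directly on the initial slice. By~\eqref{coords}, a momentum $p$ changes $\dot\phi$ by $-pH/\dot\phi$ and $H$ by $-p/6$. This gives $\delta\dot x^0=-p\,\dot x^1/(4\nu\dot\phi)$ and
\begin{equation}\label{check}
\frac{\partial\zeta_\infty}{\partial p}=-\left.\frac{\dot x^1}{6\nu\,\dot x^0\,\dot\phi}\right|_{t=0}\,.
\end{equation}
To compare with~\eqref{tauinf}, note that
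\[
w=\frac{x^1}{2\nu x^0},\qquad e^{-3\rho}w'=\frac1{2(\nu x^0)^2},\qquad e^{3\rho}\dot\phi=\nu\,(x^0\dot x^1-x^1\dot x^0)\,.
\]
The integral is elementary because $x^0$ is linear in $t$, and
\[
\tau_\infty=-\frac1{6\nu^2x^0}\left[\frac{x^1}{x^0\dot x^1-x^1\dot x^0}+\frac1{\dot x^0}\right]_{t=0}.
\]
This equals~\eqref{check}, as required by~\eqref{same}.

\section{Discussion and open problems}\label{disc}

The relation~\eqref{PV} was derived for a monotonic clock and a single branch of $S$. We have found that the agreement between the two wavefunctions does not depend on these conditions. The singularities of unitary gauge are handled by the continuation~\eqref{tau}. The growing number of WKB branches is absorbed in the phases $e^{-i\lambda\sqrt{J_n}v/\alpha}$. What remains at infinite time is the perturbative wavefunction, sampled on the spectrum of the comoving energy.

The discreteness of $\zeta$ is a matter of principle. The spacing is about $1/(3n)$, and $n\sim\bar M/\alpha$ is enormous after a long inflation. Its role here is to give the exact theory a positive probability with which $|\psi_P|^2$ can be compared.

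The results have three limitations. They concern mini-superspace with one field, so gradients and the decay of the inflaton are absent. The constants depend on the background, and we have not shown that they are uniform as $\epsilon\to0$. The theorem therefore does not cover eternal inflation. Finally, the minimum must be non-degenerate.

A natural next step is to include several massive fields. The argument of Sec.~\ref{remove} should carry over, but the normal form of Sec.~\ref{nf} will meet resonances between the masses.

\appendix

\section{More about the late-time modes}\label{app}

We prove that the modes $u_n$ are complete for every $\alpha>0$. By~\eqref{cook}, a solution of~\eqref{root} orthogonal to all of them would tend weakly to zero in the variables $(v,y)$. We show that no normalized solution $\psi$ does so.

\subsection{Two identities}

For a positive function $\mu(\rho)$ define
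\[
R=(E+\mu)^{-1},\qquad Q=E^{1/2}R,\qquad D=\tfrac12(\phi P+P\phi),\qquad Y=\frac{\mu}{\sqrt{12}}\,(QDR+RDQ)\,.
\]
We have $\partial_\rho E=-6K$, $\partial_\rho D=-3D$ and $\omega/\alpha=\sqrt{12}\,E^{1/2}/h$. Moreover,
\[
\tfrac ih\,[E^{1/2},\,E^{1/2}D+DE^{1/2}]=\tfrac ih\,[E,D]=2K-\phi V'\,.
\]
The expectation values in the state $\psi$ therefore obey
\begin{align}
\frac d{d\rho}\langle ER\rangle&=-\big\langle R\,\big(6\mu K+(\partial_\rho\mu)E\big)\,R\big\rangle\,,\label{A1}\\
\frac d{d\rho}\langle Y\rangle&=\mu\,\langle R\,(2K-\phi V')\,R\rangle+\langle\partial_\rho Y\rangle\,.\label{A2}
\end{align}
These identities hold first for $\psi$ in the domain of $\omega$. They extend to all $\psi$ because every operator in them is bounded. We will also use that $E^{-1/2}\partial_\rho E^{1/2}$ is uniformly bounded, which follows from~\eqref{dz}.

\subsection{The energy density goes to zero}

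Take $\mu$ constant. By~\eqref{A1}, $\langle E/(E+\mu)\rangle$ does not increase. Choosing $\mu$ large, we see that the probability of very large $E$ is small uniformly in $\rho\ge0$. Choosing $\mu=1$ and integrating~\eqref{A1}, we get
\begin{equation}\label{A3}
\int_0^\infty\|PR\psi\|^2\,d\rho<\infty\,.
\end{equation}
Still for $\mu=1$,
\[
\langle\partial_\rho Y\rangle=\tfrac1{\sqrt3}\,\mathrm{Re}\Big[\big\langle(\partial_\rho Q-3Q)\psi,\,DR\psi\big\rangle+3\,\big\langle\psi,\,(QDRP)\,PR\psi\big\rangle\Big]\,.
\]
The operators $\phi R^{1/2}$, $PR^{1/2}$ and $E^{1/2}R^{1/2}$ are uniformly bounded. Since $\partial_\rho Q=6RKQ+R\,\partial_\rho E^{1/2}$, so are $\phi Q$, $\phi\,\partial_\rho Q$ and $QDRP$. Writing $D=\phi P-ih/2$ in the first term, we find
\[
|\langle\partial_\rho Y\rangle|\le C\big(\|PR\psi\|+h\big)\,.
\]

Now average~\eqref{A2} over a long interval of $\rho$. The left-hand side averages to zero because $Y$ is bounded. By~\eqref{A3}, so do $\langle RKR\rangle$ and $\langle\partial_\rho Y\rangle$. Hence $\langle R\phi V'R\rangle$ averages to zero. Since $\phi V'\ge cV$, the same is true of $\langle E/(E+1)^2\rangle$, which must then tend to zero along some sequence $\rho_j\to\infty$. As very large values of $E$ are uniformly improbable,
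\begin{equation}\label{A4}
\langle E/(E+\mu)\rangle(\rho_j)\to0\qquad\text{for every fixed }\mu>0\,.
\end{equation}

\subsection{The comoving energy stays finite}

Next take $\mu=\mu_1e^{-3(\rho-\rho_j)}$ for $\rho\ge\rho_j$. Adding $\frac32$ times~\eqref{A2} to~\eqref{A1}, the kinetic terms cancel:
\begin{equation}\label{A5}
\frac d{d\rho}\big\langle ER+\tfrac32Y\big\rangle=\tfrac32\,\mu\,\langle R\,(2V-\phi V')\,R\rangle+\tfrac32\,\langle\partial_\rho Y\rangle\,.
\end{equation}
Now $\partial_\rho R=R\,(6K+3\mu)\,R$. By~\eqref{basic}, uniformly in $\mu$ and $\rho$,
\[
\|Q\|+\|\partial_\rho Q\|+\|\phi R\|\le C\mu^{-1/2},\qquad
\|DR\|+\|\partial_\rho(DR)\|+\|\phi^2R\|\le C\,.
\]
Also $|2V-\phi V'|\le C|\phi|^3$ by~\eqref{V}. So both $\|Y\|$ and the right-hand side of~\eqref{A5} are bounded by $C\sqrt\mu$, which is integrable in $\rho$. For all $\rho\ge\rho_j$ we obtain
\[
\langle ER\rangle(\rho)\le\langle E/(E+\mu_1)\rangle(\rho_j)+C\sqrt{\mu_1}\,.
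\]
We first choose $\mu_1$ small and then, by~\eqref{A4}, $j$ large, so that the right-hand side is below $\frac12$.

Finally, $1-ER=\ell\,(\hat M_s+\ell)^{-1}$, where $\ell=\mu_1e^{3\rho_j}$ is a constant. Using $\hat M_s\ge c\hat J$,
\[
\big\langle u(v),\ \ell\,(c\hat J+\ell)^{-1}\,u(v)\big\rangle\ge\tfrac12\qquad\text{for all large }v\,.
\]
The operator in this expression is compact and independent of $v$. Hence $u(v)$ cannot tend weakly to zero, and the $u_n$ are complete.

\end{document}
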